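\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{quest*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Property $H_{FD}$ without amenability or property (T)]{Shalom's property $H_{FD}$ without amenability or property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group with Shalom's property $H_{FD}$ can only act elementarily on finite rank median spaces. Fioravanti asked whether all such groups are assembled from amenable and Kazhdan groups, and whether the hyperbolic ones have property (T).

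We show that property $H_{FD}$ occurs in negative curvature with no help from infinite Kazhdan subgroups. We construct a finitely generated, acylindrically hyperbolic group that has property $H_{FD}$ and is a-T-menable. In particular, it acts properly on a median space of infinite rank. We also construct a nonelementary hyperbolic group with property $H_{FD}$ in which no infinite subgroup has relative property (T). Both groups are given by explicit small cancellation presentations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

A finitely generated group $G$ has \emph{property $H_{FD}$} if the reduced cohomology $\overline{H^1}(G,\pi)$ vanishes for all unitary representations $\pi$ without nonzero finite dimensional subrepresentations. It has the stronger \emph{property $H_T$} if $\overline{H^1}(G,\pi)$ vanishes as soon as $\pi$ has no nonzero invariant vectors. Both notions are due to Shalom \cite{Sha04}. Property $H_T$ is a form of superrigidity: up to limits of coboundaries, the only unitary cocycles of $G$ are homomorphisms.

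There are two classical sources of examples. Kazhdan groups have no $1$-cohomology at all. At the other extreme, property $H_{FD}$ holds for polycyclic groups, lamplighter groups and many other amenable groups \cite{Sha04,EO,BZ,CT}.

Median spaces give the property a geometric meaning. Property (T) says that all actions on median spaces have bounded orbits, while a-T-menability says that some such action is proper \cite{CDH}. Fioravanti showed that every action of a group with property $H_{FD}$ on a complete median space of \emph{finite rank} is \emph{Roller elementary}, i.e.\ has a finite orbit in the Roller compactification \cite[\S1.5]{Fio}. This excludes the best-known non-amenable a-T-menable groups. He then asked whether the two classical sources are the only ones:
\begin{enumerate}
\item[(Q1)] Is a finitely generated group with property $H_{FD}$ always virtually a direct product of amenable and Kazhdan groups?
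\item[(Q2)] Must a hyperbolic group with property $H_{FD}$ be Kazhdan?
\end{enumerate}

Taken literally, both questions can be answered by forming an extension. There are hyperbolic groups that map onto $\Z$ with infinite Kazhdan kernel \cite{OW,BO}. They have property $H_T$, since the kernel fixes a point in every affine action. Such examples still owe their rigidity to property (T), so they leave open the substance of the problem: whether a non-amenable group can have property $H_{FD}$ for some other reason. We prove that it can.

\medskip
\noindent
1.1. {\bf An a-T-menable group.}
We call a group \emph{cubulated} if it acts properly and cocompactly on a {\rm CAT}(0) cube complex.

\begin{thmintro}\label{A}
There exists a finitely generated group $\G$ with property $H_T$ that is acylindrically hyperbolic and a-T-menable. It is of the form $N\rtimes\Z$, where $N$ is an increasing union of cubulated groups.
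\end{thmintro}

We know of no earlier example of a finitely generated, non-amenable, a-T-menable group with property $H_{FD}$. The vanishing in Theorem~\ref{A} is as strong as it can be, because a finitely generated group without property (T) has nonzero reduced cohomology in some representation \cite{Sha00}.

\begin{corintro}\label{B}
The group $\G$ has the following properties.
\begin{enumerate}
\item It acts properly on a median space, but all its actions on complete, finite rank median spaces are Roller elementary.
\item No finite index subgroup of $\G$ has a finite subnormal series in which every factor is amenable or Kazhdan.
\item An isometric action of $\G$ on a Hilbert space has a fixed point, unless its linear part has almost invariant vectors.
\end{enumerate}
\end{corintro}

Part~2 shows that (Q1) cannot be repaired by allowing arbitrary extensions. Part~3 shows that $\G$ has no unbounded cocycle into a non-amenable representation. So it fails the strengthening (HH) of a-T-menability introduced by Ozawa and Popa \cite{OP}.

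\medskip
\noindent
1.2. {\bf A hyperbolic group.}
Our second theorem shows that (Q2) cannot be repaired by asking for property (T) in a subgroup, not even in the relative sense.

\begin{thmintro}\label{C}
There exists a nonelementary hyperbolic group $\Lambda$ such that:
\begin{enumerate}
\item $\Lambda$ has property $H_T$;
\item $\Lambda$ acts isometrically on a Hilbert space so that every infinite subgroup has unbounded orbits; in particular, no infinite subgroup of $\Lambda$ has property (T) or relative property (T);
\item $\Lambda$ is not a-T-menable.
\end{enumerate}
\end{thmintro}

The first groups that are not a-T-menable and have no infinite subgroup with relative property (T) were found by Cornulier \cite{Cor}, among arithmetic groups. Parts~2 and~3 show that the same phenomenon occurs for hyperbolic groups.

We do not know whether the two theorems can be combined. Our presentation of $\G$ is infinite, and the relations that give $\Lambda$ property $H_T$ also prevent it from being a-T-menable.

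\begin{quest*}
Can a nonelementary hyperbolic group with property $H_{FD}$ be a-T-menable?
\end{quest*}

\medskip
\noindent
1.3. {\bf The method.}
Both groups are built from one finite set of relations. Let $P$ be a free product of large finite groups with a uniform Kazhdan constant. In any action on a Hilbert space, an enormous number of elements of $P$ move points by little more than the generators do. We declare that all words of length at most $L$ in a second group $P'$ are equal to such elements. For large $L$, this forces the generators of $P'$ to have at most half the displacement of those of $P$, at a nearby point. Repeating the step makes displacements decay exponentially.

For $\G$ we use finite chains of such relations, of unbounded length. For $\Lambda$ we use one infinite chain, produced by conjugation. The presentations satisfy a non-metric small cancellation condition, so the theorems of Gruber \cite{Gru} and Gruber--Sisto \cite{GS} provide negative curvature. When the relations are imposed one layer at a time, each layer satisfies a metric small cancellation condition over a free product. Walls then come from a theorem of Martin--Steenbock \cite{MS}.

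The use of expanders to constrain actions on Hilbert spaces goes back to Gromov \cite{Gro}. Finite expanding subgroups were used by Arzhantseva, Dru\c tu and Sapir to control compression \cite{ADS}. Our criterion for property $H_T$, Lemma~\ref{criterion}, is close in spirit to the arguments with confined walks and controlled F\o lner sets in \cite{EO,BZ}.

\section{Preliminaries.}

\subsection{Actions on Hilbert spaces.}

All actions on a Hilbert space $\mc H$ are by affine isometries. For a finite set $T$ of isometries and $v\in\mc H$, set
\[\delta(T,v):=\max_{t\in T}\|tv-v\|.\]
This function of $v$ is convex and $2$-Lipschitz. Let $T$ be a finite generating set of a group. A cocycle vanishes in reduced cohomology exactly when the associated action has \emph{almost fixed points}, i.e.\ $\inf_v\delta(T,v)=0$. We refer to \cite{BHV} for background.

\begin{lem}\label{centre}
Let $T$ be a finite set of isometries, let $L\geq1$ be an integer and let $v\in\mc H$. Suppose that $\|wv-v\|\leq R$ for all words $w$ of length at most $L$ in $T^{\pm1}$. Then there is a point $v'$ with
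\[\|v'-v\|\leq R,\qquad \delta(T,v')\leq 2R/\sqrt L.\]
\end{lem}
\begin{proof}
Let $Y_k$ be the set of points $wv$ with $w$ of length at most $k$, and let $r_k$ be its circumradius. Since $0=r_0\leq\dots\leq r_L\leq R$, there is $k<L$ with $r_{k+1}^2-r_k^2\leq R^2/L$. Let $v'$ be the circumcentre of $Y_{k+1}$. As $v\in Y_{k+1}$, we have $\|v'-v\|\leq R$.

For $t\in T$ and $y\in Y_k$, both $y$ and $t^{-1}y$ lie in $Y_{k+1}$. So $y$ is within $r_{k+1}$ of both $v'$ and $tv'$. By the parallelogram law, the squared distance from $y$ to their midpoint is at most $r_{k+1}^2-\frac14\|tv'-v'\|^2$. This number is therefore at least $r_k^2$, and the lemma follows.
\end{proof}

Our groups will have a distinguished element $\tau$. We always write
\[g^{(j)}:=\tau^jg\tau^{-j},\]
and similarly for subsets. Note that $\delta(T^{(j)},v)=\delta(T,\tau^{-j}v)$. Given an action, we set
\[\beta(k):=1+\max_{|j|\leq k}\|\tau^j\cdot0\|.\]
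The function $\beta$ grows at most linearly.

\begin{lem}\label{criterion}
Let $G$ be generated by $\tau$ and a finite set $T$. Let $G$ act on $\mc H$ so that the linear part $\pi$ has no nonzero invariant vectors. Suppose that there are a constant $C$, points $v_n$ and integers $j_n$ such that
\[\|v_n\|\leq C\beta(Cn),\qquad \max_{|j-j_n|\leq n}\delta(T^{(j)},v_n)\xrightarrow[n\to\infty]{}0.\]
Then the action has almost fixed points.
\end{lem}
\begin{proof}
Set $z_n:=\frac1n\sum_{i=1}^n\tau^{-j_n-i}v_n$. By convexity,
\begin{equation}\label{Tsmall}
\delta(T,z_n)\to0,\qquad\delta(T,\tau^nz_n)\to0.
\end{equation}
The sum expressing $\tau z_n-z_n$ telescopes, so
\begin{equation}\label{tausmall}
\|\tau z_n-z_n\|=\tfrac1n\|\tau^nv_n-v_n\|\leq\tfrac1n\big(\beta(n)+2C\beta(Cn)\big).
\end{equation}
It suffices to prove that $\beta(k)=o(k)$, for then the points $z_n$ are almost fixed.

Consider the vectors
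\[\eta_n:=\tfrac1n(\tau^nz_n-z_n)=\tfrac1n\sum_{i=0}^{n-1}\pi(\tau)^i(\tau z_n-z_n).\]
The right-hand side of \eqref{tausmall} is bounded. Hence the $\eta_n$ are bounded and $\|\pi(\tau)\eta_n-\eta_n\|\to0$. By \eqref{Tsmall}, also $\|\pi(t)\eta_n-\eta_n\|\to0$ for $t\in T$. Every weak limit point of $(\eta_n)$ is thus an invariant vector, so $\eta_n\to0$ weakly.

Let $\Pi$ be the orthogonal projection to the space of $\pi(\tau)$-invariant vectors. The vector $u:=\Pi(\tau z-z)$ does not depend on $z$, so $\Pi\eta_n=u$ for all $n$. It follows that $u=0$. By the mean ergodic theorem, $\frac1k(\tau^k\cdot0)\to u=0$. Since $\|\tau^{-k}\cdot0\|=\|\tau^k\cdot0\|$, we obtain $\beta(k)=o(k)$.
\end{proof}

\subsection{Finite groups.}

The matrices
\[x=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\2&1\end{pmatrix}\]
freely generate a finite index subgroup of $SL_2(\Z)$. For each odd prime $p$, their images generate $A_p:=SL_2(\mathbb F_p)$. We say that $p$ is \emph{$D$-large} if no nonempty reduced word in $x,y$ of length at most $6D$ is trivial in $A_p$. For each $D$, all but finitely many primes are $D$-large.

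\begin{lem}\label{selberg}
There is $\kappa\geq1$ such that $\delta(A_p,v)\leq\kappa\cdot\delta(\{x,y\},v)$ for every odd prime $p$, every action of $A_p$ on a Hilbert space and every point $v$.
\end{lem}
\begin{proof}
By Selberg's theorem, the Cayley graphs of the groups $A_p$ with respect to $\{x,y\}$ are expanders; see \cite[\S\S4.3--4.4]{Lub}. Thus there is $\epsilon\in(0,1)$, independent of $p$, with the following property. In any unitary representation of $A_p$, each vector $\xi$ orthogonal to the invariant vectors is moved at least $\epsilon\|\xi\|$ by $x$ or $y$.

Apply this to $\xi=v-z$, where $z$ is the barycentre of the orbit of $v$. We get $\delta(A_p,v)\leq2\|\xi\|\leq\frac2\epsilon\,\delta(\{x,y\},v)$.
\end{proof}

\subsection{Small cancellation.}

Let $\Theta$ be a graph whose edges are oriented and labelled by a possibly infinite alphabet. The group $G(\Theta)$ is generated by the alphabet, with the labels of closed paths as relators. A \emph{piece} is a path whose label can be read along two paths in $\Theta$ that are not related by a label-preserving automorphism.

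The graph satisfies \emph{condition $Gr(7)$} if non-backtracking paths have reduced labels and no simple closed path is a concatenation of fewer than seven pieces. Testing simple closed paths is equivalent to testing all homotopically nontrivial ones \cite[\S2.1]{Gru}.

\begin{thm}[{\cite[Theorem~2.16]{Gru}, \cite[Theorem~1.1]{GS}}]\label{graphical}
Let $\Theta$ satisfy $Gr(7)$. If $\Theta$ and the alphabet are finite, then $G(\Theta)$ is hyperbolic. If the components of $\Theta$ are finite, then $G(\Theta)$ is virtually cyclic or acylindrically hyperbolic.
\end{thm}

We also need the classical theory over free products. The letters in the normal form of an element $g$ are its \emph{syllables}, and $|g|$ is their number. A \emph{subword} is a string of consecutive, whole syllables.

\begin{prop}\label{freeprod}
Let $F$ be a free product of finitely many groups. Let $\mc R\subseteq F$ be a finite set of cyclically reduced elements, each with at least $100$ syllables. Suppose that no word of six syllables occurs in two different places among the cyclic words $r^{\pm1}$, $r\in\mc R$. Set $G:=F/\langle\!\langle\mc R\rangle\!\rangle$.
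\begin{enumerate}
\item Every nontrivial element of $\langle\!\langle\mc R\rangle\!\rangle$ shares a subword of more than $\frac34|r|-2$ syllables with one of the cyclic words $r^{\pm1}$. In particular, the factors embed in $G$, and distinct factors intersect trivially.
\item Every element of finite order in $G$ is conjugate into a factor.
\item If the factors are cubulated, then so is $G$.
\end{enumerate}
\end{prop}
\begin{proof}
In a piece in the sense of \cite[\S V.9]{LS}, all syllables other than the first and the last are whole syllables of both relators involved. Hence pieces have at most seven syllables. As $7<\frac{100}{12}$, the symmetrisation of $\mc R$ satisfies $C'(\frac1{12})$. The hypothesis also rules out proper powers.

Now part~1 is Greendlinger's Lemma \cite[Theorem~V.9.3]{LS}, after discarding the two end syllables. Part~2 is the torsion theorem for free products; see \cite{McC} and \cite[\S V.10]{LS}. Part~3 is \cite[Theorem~1]{MS}, which holds for all finite sets of $C'(\frac16)$ relators.
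\end{proof}

\section{Relations that contract displacements.}

We fix the following data for the rest of the paper:
\[m:=100,\qquad L:=\lceil16m^2\kappa^2\rceil,\qquad S:=\{x_1,y_1,\dots,x_m,y_m\}.\]
Let $\mc W$ be the finite set of nonempty reduced words of length at most $L$ in $S^{\pm1}$. Choose pairwise distinct integers $e(w)>L$, for $w\in\mc W$, and let $E$ be the largest of them.

\begin{defn}
Let $D\geq E$. A \emph{block of size $D$} is a free product $P$ of $m$ copies of $A_p$, for a $D$-large prime $p$. The $i$-th copy is generated by $x_i,y_i$. The \emph{code words} of $P$ are
\[c(e):=x_1^ex_2^e\cdots x_m^e,\qquad L<e\leq D.\]
\end{defn}

When several blocks are present, we decorate $S$, its letters and words in it with the indices of the block. By Lemma~\ref{selberg}, every action of a block satisfies
\begin{equation}\label{cheap}
\|c(e)v-v\|\leq m\kappa\cdot\delta(S,v).
\end{equation}
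The constant depends on neither $e$ nor $p$. This is why we could choose $L$ before choosing the exponents and the primes.

\begin{prop}\label{contraction}
Let $P_0,P_1,\dots$ be a finite or infinite sequence of blocks acting on $\mc H$. Suppose that the relations
\[w_{i+1}=c(e(w))_i,\qquad w\in\mc W,\]
hold for all consecutive blocks. Given $v_0\in\mc H$, set $d:=\delta(S_0,v_0)$. There are points $v_1,v_2,\dots$ such that
\[\delta(S_i,v_i)\leq2^{-i}d,\qquad\|v_{i+1}-v_i\|\leq2^{-i}m\kappa d.\]
\end{prop}
\begin{proof}
Suppose that $v_i$ has been found. By \eqref{cheap}, all words of length at most $L$ in $S_{i+1}^{\pm1}$ move $v_i$ by at most $R:=2^{-i}m\kappa d$. Lemma~\ref{centre} provides $v_{i+1}$, since $2m\kappa/\sqrt L\leq\frac12$.
\end{proof}

The words in $\mc W$ overlap heavily. The code words, on the other hand, are easy to recognise, and this gives two kinds of small cancellation.

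\begin{lem}\label{codefree}
Let $F$ be the free product of a group $G_0$ and of the finite factors of finitely many blocks. Consider finitely many relators $g^{-1}c$, where $g\in G_0$ and $c$ is a code word, with no code word used twice. These satisfy the hypotheses of Proposition~\ref{freeprod}.
\end{lem}
\begin{proof}
Each relator is cyclically reduced. It has $100$ syllables if $g=1$, and $101$ otherwise. Any six consecutive syllables include one of the form $x_i^{\pm e}$. Since $x_i$ has order greater than $6D$, this syllable determines the relator, its orientation and the position in it.
\end{proof}

Now consider a presentation whose generators are those of a family of blocks together with some free letters. Its relators are those of the blocks together with some \emph{extra} cyclically reduced words. Let $\Theta$ be the disjoint union of the Cayley graphs of all the finite factors, and of one cycle for each extra relator. Then $G(\Theta)$ is the presented group, and non-backtracking paths in $\Theta$ have reduced labels.

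\begin{lem}\label{codegraph}
Suppose that no extra relator uses letters of one block only. Suppose that, in the cycles, each maximal path labelled by letters of one block reads either a word of $\mc W$ or a code word or its inverse. Finally, suppose that no code word is used twice. Then a simple closed path in $\Theta$ is not a concatenation of fewer than seven pieces if it lies in a Cayley graph or contains a code word.
\end{lem}
\begin{proof}
Consider the Cayley graph of a factor of a block of size $D$. Any two paths in it with the same label are related by an automorphism of $\Theta$, and no other Cayley graph uses its letters. So the label of a non-backtracking piece in it can also be read in a cycle, and has length at most $D$. Simple closed paths in the Cayley graph are longer than $6D$.

Next, consider a cycle containing $c(e)$. The word $x_{i-1}x_i^ex_{i+1}$ involves three factors, so it cannot be read in a Cayley graph. Since $e>L$, it can only be read within a code word, and this code word must be $c(e)$. It therefore labels a unique path in $\Theta$, which is contained in no piece. Taking $i=2,5,\dots,98$, we obtain $33$ edge-disjoint paths of this kind in the cycle.
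\end{proof}

\section{The a-T-menable example.}

\subsection{The presentation.}

For $n\geq1$ and $0\leq i\leq n$, let $P_{n,i}$ be a block of size $D_n:=E+m(2n+1)$. For each $n$, choose bijections
\begin{align*}
f_n&\colon\{1,\dots,m\}\times\{-n,\dots,n\}\to\{E+1,\dots,D_n\},\\
K_n&\colon S\to\{2mn,\dots,2m(n+1)-1\}.
\end{align*}
The integer $K_n(s)$ determines both $n$ and $s$, and
\[2n+1<K_n(s)<4mn.\]
Take free letters $\tau,a_1,\dots,a_m$ and define
\[u_K:=a_1^{(K)}a_1^{(-K)}a_2^{(K)}a_2^{(-K)}\cdots a_m^{(K)}a_m^{(-K)}.\]
Let $\G$ be generated by these letters and all the blocks $P_{n,i}$, subject to:
\begin{align}
s_{n,0}&=u_{K_n(s)}, && s\in S;\tag{R1}\label{R1}\\
w_{n,i+1}&=c(e(w))_{n,i}, && w\in\mc W,\ 0\leq i<n;\tag{R2}\label{R2}\\
a_r^{(k)}&=c(f_n(r,k))_{n,n}, && 1\leq r\leq m,\ |k|\leq n.\tag{R3}\label{R3}
\end{align}
Since $S\subseteq\mc W$, the relations \eqref{R1} and \eqref{R2} show that $\G$ is generated by $\tau$ and $T:=\{a_1,\dots,a_m\}$.

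\begin{prop}\label{GHT}
The group $\G$ has property $H_T$.
\end{prop}
\begin{proof}
Consider an action whose linear part has no nonzero invariant vectors. We have $\|a_r^{(k)}\cdot0\|\leq2\beta(|k|)+\delta(T,0)$. By \eqref{R1}, there is a constant $C$, independent of $n$, such that
\[\delta(S_{n,0},0)\leq C\beta(4mn).\]
By \eqref{R2}, Proposition~\ref{contraction} applies to $P_{n,0},\dots,P_{n,n}$. Starting at the origin, we end at a point $v_n$ with
\[\|v_n\|\leq2m\kappa C\beta(4mn),\qquad\delta(S_{n,n},v_n)\leq2^{-n}C\beta(4mn).\]
Finally, \eqref{R3} and \eqref{cheap} give
\[\max_{|k|\leq n}\delta(T^{(k)},v_n)\leq2^{-n}m\kappa C\beta(4mn).\]
This tends to zero, as $\beta$ grows at most linearly. Apply Lemma~\ref{criterion} with $j_n=0$.
\end{proof}

\subsection{Cubulating the kernel.}

Sending $\tau$ to $1$ and all other generators to $0$ defines an epimorphism $\G\to\Z$. Let $N$ be its kernel.

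We refer to the infinite cyclic groups $\langle a_r^{(j)}\rangle$ and to the finite factors of the blocks $P_{n,i}^{(j)}$, for $j\in\Z$, as \emph{basic groups}. By the Reidemeister--Schreier method, $N$ is the quotient of their abstract free product by all shifts of the relations \eqref{R1}--\eqref{R3}. Here the \emph{shift by $j$} adds $j$ to all superscripts, and a missing superscript counts as $0$.

We define \emph{ages} by
\[\mathrm{age}\big(a_r^{(j)}\big):=|j|,\qquad\mathrm{age}\big(P_{n,i}^{(j)}\big):=|j|+2n+1-i.\]
The age of a relation is the largest age of a letter in it. There are only finitely many basic groups and relations of each age. Let $N_J$ be the group presented by those of age at most $J$. Then $N$ is the direct limit of the groups $N_J$.

\begin{prop}\label{windows}
Every $N_J$ is cubulated, and every map $N_{J-1}\to N_J$ is injective.
\end{prop}
\begin{proof}
We argue by induction on $J$. We add to the statement that the basic groups of age at most $J$ embed in $N_J$ and pairwise intersect trivially. The group $N_0$ is free on $T$, which starts the induction.

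Let $J\geq1$, and let $F$ be the free product of $N_{J-1}$ and of the basic groups of age $J$. The group $N_J$ is the quotient of $F$ by the relators of age $J$. It suffices to check that these satisfy the hypotheses of Proposition~\ref{freeprod}.

In a shift of \eqref{R2} or \eqref{R3}, the code word has strictly larger age than the left-hand side. These relators are thus of the form covered by Lemma~\ref{codefree}.

The shift of \eqref{R1} by $j$ gives the cyclic word
\[s^{-1}b_1d_1b_2d_2\cdots b_md_m,\qquad b_r:=a_r^{(j+K)},\quad d_r:=a_r^{(j-K)},\]
where $K=K_n(s)$ and we abbreviate $s_{n,0}^{(j)}$ to $s$. Its age is $J=|j|+K$. Since $K>2n+1$, we have $s\in N_{J-1}$. There are three cases.
\begin{itemize}
\item If $j>0$, the $b_r$ have age $J$ and the $d_r$ lie in $N_{J-1}$. Then $d_ms^{-1}$ forms a single syllable.
\item If $j<0$, the $d_r$ have age $J$ and the $b_r$ lie in $N_{J-1}$. Then $s^{-1}b_1$ forms a single syllable.
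\item If $j=0$, all $b_r$ and $d_r$ have age $J$. Then $s^{-1}$ is a syllable.
\end{itemize}
Call the syllable involving $s$ \emph{special}. It is nontrivial by the inductive hypothesis. So we have a cyclically reduced word with at least $200$ syllables. None of these lies in a finite group of age $J$, so this word shares no six consecutive syllables with the relators coming from \eqref{R2} and \eqref{R3}.

Suppose that a word of six syllables occurs in two places among the relators coming from \eqref{R1} and their inverses. Each occurrence contains at most one special syllable. Splitting the word into three consecutive pairs, we find a pair that has no special syllable in either occurrence.

By the inductive hypothesis, the elements $(a_r^{(k)})^{\pm1}$ with $|k|\leq J$ are pairwise distinct in $F$. Our pair therefore determines the numbers $j\pm K$, hence $j$, $n$ and $s$. It also determines the orientation of the relator and the position in it. So the two occurrences coincide.
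\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem~\ref{A}]
Property $H_T$ is Proposition~\ref{GHT}. By Proposition~\ref{windows}, we have $\G=N\rtimes\Z$ with $N$ an increasing union of cubulated groups. Cubulated groups are a-T-menable \cite{NR}. Moreover, a-T-menability passes to increasing unions and to extensions with amenable quotient \cite[\S6.1]{CCJJV}. Hence $\G$ is a-T-menable.

Let $\Theta$ be the labelled graph associated with our presentation of $\G$, after freely reducing the relators. Lemma~\ref{codegraph} deals with all simple closed paths except for the cycles coming from \eqref{R1}. These read
\[s^{-1}\tau^K\,(a_1\tau^{-2K}a_1)\,\tau^{2K}\,(a_2\tau^{-2K}a_2)\,\tau^{2K}\cdots(a_m\tau^{-2K}a_m)\,\tau^K.\]
Since $K$ determines the relator, each of the $m$ words in brackets labels a unique path in $\Theta$. No piece contains such a path, so $\Theta$ satisfies $Gr(7)$.

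The components of $\Theta$ are finite, and $\G$ contains the non-abelian free group $N_0$. By Theorem~\ref{graphical}, $\G$ is acylindrically hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Part~1 follows from Theorem~\ref{A} and the results of \cite{CDH} and \cite[\S1.5]{Fio} stated in the introduction.

For part~2, suppose that such a series exists and let $H$ be its smallest infinite term. Then $H$ has a finite normal subgroup with amenable or Kazhdan quotient, so $H$ is itself amenable or Kazhdan. Acylindrical hyperbolicity passes to finite index subgroups and to infinite normal subgroups \cite[Corollary~1.5]{Osi}, so $H$ is not amenable. Being infinite and a-T-menable, it is not Kazhdan either.

For part~3, recall that the space of coboundaries is closed when $\pi$ has no almost invariant vectors \cite[Proposition~2.12.2]{BHV}. In that case $H^1(\G,\pi)=\overline{H^1}(\G,\pi)=0$.
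\end{proof}

\section{The hyperbolic example.}

\subsection{The presentation.}

Let $P$ be a block of size $E$, with factors isomorphic to $A_p$. Define
\[\Lambda:=\big\langle P,\tau\ \big|\ \tau^{-1}w\tau=c(e(w)),\ w\in\mc W\big\rangle.\]
Every extra relator contains a code word. By Lemma~\ref{codegraph} and Theorem~\ref{graphical}, the group $\Lambda$ is hyperbolic.

\begin{lem}\label{limitpoint}
For every action of $\Lambda$ on a Hilbert space, there is a point $v$ such that $\delta(S^{(-i)},v)\to0$ as $i\to+\infty$.
\end{lem}
\begin{proof}
Proposition~\ref{contraction} applies to the sequence $P,P^{(-1)},P^{(-2)},\dots$ and yields a Cauchy sequence $(v_i)$. If $v$ is its limit, then
\[\delta(S^{(-i)},v)\leq\delta(S^{(-i)},v_i)+2\|v-v_i\|\longrightarrow0.\qedhere\]
\end{proof}

\subsection{Quotients of the kernel.}

In this section, $N$ denotes the kernel of the epimorphism $\Lambda\to\Z$ that kills $P$. Let $F$ be the free product of the finite factors of all the blocks $P^{(j)}$, $j\in\Z$. We say that the syllables from $P^{(j)}$ have \emph{level $j$}. Then $N=F/M$, where $M$ is normally generated by the relators
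\begin{equation}\label{relators}
\big(w^{(j-1)}\big)^{-1}c(e(w))^{(j)},\qquad w\in\mc W,\ j\in\Z.
\end{equation}

Let $Q$ be the quotient of $N$ obtained by killing all negative levels. We write $q$ for both projections $N\to Q$ and $F\to Q$. The group $Q$ is the direct limit of the groups $Q_t$, where $Q_{-1}=1$ and $Q_t$ is the quotient of $Q_{t-1}*P^{(t)}$ by the relators \eqref{relators} with $j=t$.

Lemma~\ref{codefree} and Proposition~\ref{freeprod} apply at each step. By induction:
\begin{itemize}
\item each $Q_t$ is cubulated and embeds in $Q$, so $Q$ is a-T-menable;
\item the elements $x_1^{(j)}$ with $j\geq0$ are pairwise distinct in $Q$;
\item the order of each torsion element of $Q$ divides $|A_p|$.
\end{itemize}

The main step is to show that no element of $N$ is lost in all the shifts of this quotient.

\begin{prop}\label{residual}
If $1\neq g\in N$, then $q(g^{(J)})\neq1$ for all large $J$.
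\end{prop}
\begin{proof}
Set $M_J:=\{g\in F\mid q(g^{(J)})=1\}$. This subgroup is normally generated by $M$ and the levels below $-J$, so it decreases with $J$. The intersection $M_\infty$ of all the $M_J$ is invariant under shifts and contains $M$. We must show that $M_\infty=M$.

Call a syllable \emph{marked} if it equals $(x_i^{(j)})^{\pm e(w)}$ for some $i,j,w$. Let $\nu(g)$ be the number of marked syllables of $g\in F$. Multiplying two normal forms creates at most one new syllable, so
\[\nu(gh)\leq\nu(g)+\nu(h)+1.\]
Moreover $\nu(w^{(j)})=0$ for $w\in\mc W$, because $p$ is $E$-large and all the exponents $e(\cdot)$ exceed $L$.

Suppose that $M_\infty\neq M$, and pick $g\in M_\infty\setminus M$ minimising $\nu$. Let $h$ be a shortest nonempty subword of $g$ that lies in $M_\infty$, and let $t$ be the highest level in $h$. Consider the finite set consisting of the subwords $h'$ of $h$, including the empty one, and of all products $h'(w^{(t-1)})^{\pm1}$ with $w\in\mc W$. After applying a large shift to everything, we can assume two things: all levels in $h$ are positive, and an element of this finite set is killed by $q$ only if it lies in $M_\infty$.

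In particular, no nonempty proper subword of $h$ is killed by $q$. Replace each maximal subword of $h$ with levels below $t$ by its image in $Q_{t-1}$. We obtain a nonempty normal form in the free product of $Q_{t-1}$ and the factors of $P^{(t)}$, and it is trivial in $Q_t$. By part~1 of Proposition~\ref{freeprod}, it shares at least $74$ consecutive syllables with one of the cyclic relators defining $Q_t$, or with its inverse. Let $w\in\mc W$ be the word indexing that relator.

At least $73$ of these syllables belong to the code word. Let $\sigma$ be the subword of $h$ running from the first to the last of them. It may happen that $\sigma$ passes from one end of the code word to the other, through the place occupied by $w$ in the cyclic relator. In that place, $\sigma$ then has a possibly empty subword $h'$ with
\[q(h')=q\big(w^{(t-1)}\big)^{\epsilon},\]
where $\epsilon=\pm1$ is the exponent of $w$ in the cyclic word. Thus $h'(w^{(t-1)})^{-\epsilon}$ lies in $M_\infty$. This element has at most $\nu(h')+1<\nu(g)$ marked syllables, so it lies in $M$ by our choice of $g$.

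In either case, $\sigma$ is equal modulo $M$ to a subword of a cyclic relator \eqref{relators}, or of its inverse, that contains at least $73$ of the $100$ marked syllables. Using the complementary subword, we find $\sigma'\in\sigma M$ with $\nu(\sigma')\leq27$. Write $g=g_1\sigma g_2$ in normal form. Then $g_1\sigma'g_2\in M_\infty\setminus M$, and
\[\nu(g_1\sigma'g_2)\leq\nu(g_1)+\nu(g_2)+29<\nu(g).\]
This contradicts the choice of $g$.
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem~\ref{C}]
Shifting and projecting to $Q$, we see that the elements $x_1^{(j)}$, $j\in\Z$, are pairwise distinct in $N$. Hence $N$ is infinite. As $\Lambda/N\simeq\Z$, the hyperbolic group $\Lambda$ is nonelementary.

Part~1 follows from Lemma~\ref{criterion}: take $T=S$, $j_n=-2n$, and let every $v_n$ be the point $v$ of Lemma~\ref{limitpoint}. That lemma also shows that, in any action, the infinitely many elements $x_1^{(-i)}$ with $i\geq0$ move $v$ by a bounded amount. So no action is proper, which proves part~3.

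We turn to part~2. Since $Q$ is a-T-menable, it has a unitary representation $\rho$ on a Hilbert space $\mc K$ with almost invariant vectors and with matrix coefficients vanishing at infinity \cite{CCJJV}. Let $\pi$ be the representation of $\Lambda$ on $\ell^2(\Z,\mc K)$ induced from $\rho\circ q$. Explicitly, for $g\in N$,
\[(\pi(g)\phi)(J)=\rho\big(q(g^{(J)})\big)\phi(J),\qquad(\pi(\tau)\phi)(J)=\phi(J+1).\]

For $k\geq1$, set $I_k:=\{J\in\Z\mid4^k\leq J<2\cdot4^k\}$. Choose a unit vector $\xi_k\in\mc K$ that is moved at most $2^{-k}$ by all $q(s^{(J)})$ with $s\in S$ and $J\in I_k$. Let $\phi_k$ equal $2^{-k}\xi_k$ on $I_k$ and vanish elsewhere. This is a unit vector, and each element of $S\cup\{\tau\}$ moves it by at most $\sqrt2\cdot2^{-k}$. Therefore
\[b(\gamma):=\big(\pi(\gamma)\phi_k-\phi_k\big)_{k\geq1}\]
defines a cocycle of $\Lambda$ into a countable sum of copies of $\pi$.

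Let $g\in N$ have infinite order. Apply Proposition~\ref{residual} to $g^{|A_p|}$, and recall the bound on torsion in $Q$. It follows that $q(g^{(J)})$ has infinite order for all large $J$. Hence, for all large $k$,
\[\|\pi(g^n)\phi_k-\phi_k\|^2\xrightarrow[n\to\infty]{}2.\]
Summing over $k$, we obtain $\|b(g^n)\|\to\infty$.

Take the direct sum of $b$ and the homomorphism $\Lambda\to\Z\subseteq\R$. In the resulting action, all elements of infinite order have unbounded orbits. Every infinite subgroup of a hyperbolic group contains such an element. Finally, a subgroup with relative property (T) has bounded orbits in every action of $\Lambda$ on a Hilbert space \cite{Cor}, so it must be finite.
\end{proof}

\end{document}
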